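\documentclass[10pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{obs}[definition]{Observation}
\newtheorem{claim}{Claim}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\begin{document}

\title{\bf Information Spreading in Markovian Evolving Graphs\\ that Expand in the Mean}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Clementi, Monti, Pasquale and Silvestri bounded the flooding time of a stationary \emph{Markovian evolving graph} on $n$ nodes, assuming that with probability $1-1/n^2$ all node sets of a snapshot expand at once. We prove a general theorem that contains theirs and in which each set has to expand only on average.

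We derive from it a bound that depends only on the stationary graph and on the \emph{relaxation time} $\tau$ of the chain. If every fixed set $I$ of at most $n/2$ nodes has a matching of expected size at least $\kappa|I|$ to its complement, where $\kappa\geq n^{-\OO(1)}$, then flooding takes $\OO(\tau\log^2 n/\kappa)$ steps with high probability. This is optimal up to one logarithm, and all snapshots may be disconnected. We also prove the optimal bound $\OO(\tau\log n/\lambda)$, where $\lambda$ is the spectral gap of a mean weighted graph.

As a consequence, the bound $\OO(M(\frac1{n\alpha}+\beta)^2\log^2 n)$ of Clementi, Silvestri and Trevisan improves to $\OO(M(\frac1{n\alpha}+\beta)\log n)$. In the stationary case the mixing time $M$ can be replaced by $\tau$, and the resulting bound is tight.
\end{abstract}

\section{Introduction}

\textbf{Markovian evolving graphs and flooding.}
A \emph{Markovian evolving graph} (MEG) \cite{AKL} is a sequence of graphs on a fixed node set, called \emph{snapshots}, that is driven by a Markov chain. Networks of mobile agents and networks with failing links are the standard examples. In \emph{flooding}, a message starts at one node and at each step crosses every edge that leaves the set of informed nodes. No broadcast protocol is faster, so the time needed to inform all nodes is a basic parameter of the network.

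Clementi, Monti, Pasquale and Silvestri \cite[Theorem 2.5]{CMPS} bounded this time for all \emph{stationary} MEGs with expanding snapshots. Let $1=h_0\leq h_1<\dots<h_s=n/2$ and $k_1\geq\dots\geq k_s>0$. Suppose that, with probability $1-1/n^2$, for every $i$, every set $I$ of at most $h_i$ nodes has at least $k_i|I|$ outside neighbors. Then with high probability the flooding time is
\begin{equation}\label{eq:cmps}
\OO\left(\sum_{i=1}^s\frac{\log(h_i/h_{i-1})}{\log(1+k_i)}\right).
\end{equation}
This hypothesis forces the snapshots to be connected. It is needed in the proof because the informed set depends on the past, and is therefore correlated with the current snapshot.

To our knowledge, the best general bound for disconnected snapshots is that of Clementi, Silvestri and Trevisan \cite{CST}. They assume that, given the history up to $M$ steps earlier, each edge has probability at least $\alpha$ and the edges are independent up to a factor $\beta$. For a MEG, $M$ is essentially the mixing time. Their bound is
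\begin{equation}\label{eq:cst}
\OO\left(M\left(\frac1{n\alpha}+\beta\right)^2\log^2 n\right),
\end{equation}
and they ask whether the squared factor can be improved and whether the mixing time can be avoided.

Talak, Karaman and Modiano \cite{TKM} replace the hypothesis of \cite{CMPS} by one on each fixed set. Their argument uses the independence of the snapshots, which holds in their application. Bonasorte \cite{Bon} reduces Markovian snapshots to independent ones by waiting for strong stationary times, so again the whole chain has to mix. A \emph{temporal conductance} for disconnected snapshots was recently introduced for the voter model in \cite{ADL}; it concerns all sets of a given sequence of graphs with fixed degrees. Particular mobility models have been treated by geometric methods \cite{CPS,GS}.

\medskip\noindent\textbf{Our results.}
We show that it is enough for each fixed set to expand in expectation, and that one need not wait for the chain to mix.

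\smallskip\noindent\emph{The general theorem.}
Theorem~\ref{thm:general} asks that, from most states of the chain, each set grows on average during the next $D$ steps. The bound \eqref{eq:cmps} is the case in which $D=1$ and the growth is certain. The proof is short, and the main work of the paper lies in verifying the hypothesis.

\smallskip\noindent\emph{Expansion in the mean.}
Let $\tau$ be the relaxation time of the chain, which need not be reversible. It is at most four times the mixing time and can be far smaller. Suppose that each fixed set $I$ of at most $n/2$ nodes has, in the stationary graph, a matching to its complement of expected size at least $\kappa|I|$. Theorem~\ref{thm:mean} gives flooding time
\[
\OO\left(\frac{\tau\log n\,\log(n/\kappa)}{\kappa}\right).
\]
This expansion condition follows from that of \cite{CMPS}, and it also holds for a random perfect matching. Theorem~\ref{thm:spectral} gives the bound $\OO(\tau\log n/\lambda)$ when the snapshots can be weighted so that their mean has spectral gap $\lambda$. The second bound is tight. The first is tight up to a factor $\log(n/\kappa)$, which we have not been able to remove.

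For example, let the snapshot be a perfect matching that performs a lazy random walk on an arbitrary bounded-degree expander whose vertices are all the perfect matchings. The mixing time is $\Omega(n\log n)$, and Theorem~\ref{thm:spectral} shows that flooding takes $\OO(\log n)$ steps.

\smallskip\noindent\emph{Weakly dependent edges.}
Under the hypotheses of \cite{CST}, we remove the square and one logarithm from \eqref{eq:cst}. For stationary MEGs we also replace $M$ by $\tau$, and we prove a matching lower bound. This settles the first question of \cite{CST} and gives a partial answer to the second. For nodes that move independently we gain two logarithms.

\smallskip\noindent\emph{Techniques.}
We compare flooding with an averaging process. Since that process is linear, only polynomially many statistics of the chain have to decorrelate. Its analysis for independent snapshots is due to Boyd, Ghosh, Prabhakar and Shah \cite{BGPS}. The way we combine two spectral gaps comes from the study of expander walks and derandomized squaring \cite{AKS,RV}; Hermon and Sousi \cite{HS} have a related comparison for random walks on dynamical percolation. The link between matchings and edge weights in a static graph, and the use of a greedy matching, appear in the work of Olesker-Taylor and Zanetti \cite{OZ}. Our weights come from the Arora--Rao--Vazirani theorem \cite{ARV}, used as in \cite{FHL}, which costs a factor $\sqrt{\log n}$. We regain this factor by proving, for Markovian snapshots, an analogue of the theorem of Kwok and Lau \cite{KL} that $m$ steps of a lazy walk multiply a small conductance by $\Omega(\sqrt m)$.

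\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:gen} contains the general theorem. Expansion in the mean is treated in Section~\ref{sec:mean}, and weakly dependent edges in Section~\ref{sec:weak}. Section~\ref{sec:concl} lists what remains open.

\section{Markovian evolving graphs: the general theorem}\label{sec:gen}

The node set is $[n]$, with $n\geq3$. Logarithms are natural, and \emph{w.h.p.} means with probability at least $1-1/n$. Given a graph and $I\subseteq[n]$, let $N(I)$ be the set of nodes outside $I$ that have a neighbor in $I$. The graph is an \emph{$(h,k)$-expander} if $|N(I)|\geq k|I|$ whenever $|I|\leq h$.

\begin{definition}[Stationary MEG]
Let $X_0,X_1,\dots$ be a Markov chain on a finite set $\Omega$ with transition matrix $P$, started from a stationary distribution $\pi>0$. Let $G(x)$ be a graph on $[n]$ for each $x\in\Omega$. The sequence $\M=\{G_t=G(X_t)\}$ is a \emph{stationary MEG}. Its \emph{reversal} $\M^*$ is obtained by replacing $P$ with $P^*(x,y)=\pi(y)P(y,x)/\pi(x)$.
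\end{definition}

Flooding from a set $I_0$ is the process $I_{t+1}=I_t\cup N(I_t)$, with neighbors taken in $G_t$. We write $F_t(I)$ for $I_t$ when $I_0=I$. The \emph{flooding time} $T$ is the least $t$ such that $F_t(\{u\})=[n]$ for every node $u$.

Fix an integer $D\geq1$, a number $\theta>0$ and a non-increasing function $k:[1,\infty)\to(0,\infty)$.

\begin{definition}[Good state]\label{def:good}
A state $x$ is \emph{$(D,k,\theta)$-good} if every set $I$ with $1\leq|I|\leq n/2$ satisfies
\[
\EE\left[\left(\frac{|I|}{|F_D(I)|}\right)^{\theta/\log(1+k(|I|))}\;\middle|\;X_0=x\right]\leq e^{-\theta}.
\]
\end{definition}

The condition says that $I$ grows by a factor $1+k(|I|)$ in the sense of a power mean. If this growth is certain, then the condition holds for every $\theta$. Put
\[
\psi(h)=\int_1^h\frac{dz}{z\log(1+k(z))},\qquad L=\psi(n/2).
\]

\begin{lemma}[Reaching half of the nodes]\label{lem:half}
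Suppose that $X_0$ is $(D,k,\theta)$-good with probability at least $1-\varepsilon$. Then for every integer $t\geq1$,
\[
\PP\big(\exists u:\ |F_{Dt}(\{u\})|\leq n/2\big)\leq t\varepsilon+ne^{-\theta(t-L)}.
\]
\end{lemma}

\begin{proof}
Since $k$ is non-increasing, $\psi(h')-\psi(h)\geq\log(h'/h)/\log(1+k(h))$ for $h'\geq h$. So, for a good state $x$ and $1\leq|I|\leq n/2$,
\begin{equation}\label{eq:drift}
\EE\left[e^{-\theta(\psi(|F_D(I)|)-\psi(|I|))}\;\middle|\;X_0=x\right]\leq e^{-\theta}.
\end{equation}
Fix $u$ and let $A_j=F_{Dj}(\{u\})$. Let $\mathcal B_j$ be the event that $|A_j|\leq n/2$ and $X_{Di}$ is good for all $i<j$, and let
\[
S_j=\mathbf 1_{\mathcal B_j}\,e^{\theta(j-\psi(|A_j|))}.
\]
The event $\mathcal B_{j+1}$ is contained in $\mathcal B_j\cap\{X_{Dj}\text{ is good}\}$. The latter event and the set $A_j$ are determined by $X_0,\dots,X_{Dj}$. The Markov property and \eqref{eq:drift} thus give $\EE S_{j+1}\leq\EE S_j$, so $\EE S_t\leq1$. On $\mathcal B_t$ we have $S_t\geq e^{\theta(t-L)}$, hence $\PP(\mathcal B_t)\leq e^{-\theta(t-L)}$.

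Now sum over $u$, and add the probability that one of $X_0,X_D,\dots,X_{D(t-1)}$ is not good. By stationarity this probability is at most $t\varepsilon$.
\end{proof}

\begin{theorem}\label{thm:general}
Suppose that, both in $\M$ and in $\M^*$, the initial state is $(D,k,\theta)$-good with probability at least $1-\varepsilon$. Then for every integer $t\geq1$,
\[
\PP(T>2Dt)\leq2t\varepsilon+2ne^{-\theta(t-L)}.
\]
\end{theorem}

\begin{proof}
For a node $v$, let $B(v)$ be the set reached by flooding from $v$ along the sequence $G_{2Dt-1},G_{2Dt-2},\dots,G_{Dt}$. If a node of $B(v)$ is informed at time $Dt$, then $v$ is informed at time $2Dt$. This sequence is distributed as the first $Dt$ snapshots of $\M^*$. Apply Lemma~\ref{lem:half} to $\M$ and to $\M^*$. Outside an event of the stated probability, all the sets $F_{Dt}(\{u\})$ and $B(v)$ have more than $n/2$ elements, so each of the former meets each of the latter.
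\end{proof}

We first recover the theorem of \cite{CMPS}.

\begin{cor}
Suppose that, with probability at least $1-1/n^2$, the graph $G_0$ is an $(h_i,k_i)$-expander for all $i$. Then w.h.p.\ $T\leq2L+2$, where $L$ is the sum in \eqref{eq:cmps}.
\end{cor}

\begin{proof}
Let $k(1)=k_1$, let $k(h)=k_i$ for $h_{i-1}<h\leq h_i$, and let $k(h)=k_s$ for $h>n/2$. Then $\psi(n/2)$ is the sum in \eqref{eq:cmps}. A state whose graph has the stated expansion is $(1,k,\theta)$-good for every $\theta$, in both $\M$ and $\M^*$. Taking $t=\lfloor L\rfloor+1$ and $\theta\to\infty$ gives $\PP(T>2t)\leq2t/n^2$. This suffices if $2t\leq n$. Otherwise, note that w.h.p.\ the first $n-1$ snapshots are connected, and then $T<n<2t$.
\end{proof}

\section{Markovian evolving graphs that expand in the mean}\label{sec:mean}

We now use only two kinds of information about $\M$: the law of one snapshot, and the decay of correlations in the chain.

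\begin{definition}[Relaxation time]
Let $\rho(t)$ be the norm of $P^t$ on the mean-zero functions in $L^2(\pi)$. The \emph{relaxation time} $\tau$ is the least $t\geq1$ with $\rho(t)\leq1/2$.
\end{definition}

From now on we assume $\tau<\infty$. The reversal has the same relaxation time, since $P^*$ is the adjoint of $P$. For a reversible chain with absolute spectral gap $\gamma$ we have $\tau\leq\lceil1/\gamma\rceil$.

For every ergodic chain, $\tau\leq4\tmix$. Indeed, let $\Pi$ be the projection on the constants and let $d(t)$ be the worst-case total variation distance at time $t$. The operator $P^t-\Pi$ has norm at most $2$ on $L^1(\pi)$ and at most $2d(t)$ on $L^\infty$. By interpolation $\rho(t)\leq2\sqrt{d(t)}$, and $d(j\tmix)\leq2^{-j}$ by \cite[Section 4.5]{LP}.

\begin{definition}[Expander in the mean]
Let $\nu(I)$ be the maximum size of a matching of $G_0$ between $I$ and $I^c=[n]\setminus I$. For $0<\kappa\leq1$, the MEG is a \emph{$\kappa$-expander in the mean} if $\EE\,\nu(I)\geq\kappa|I|$ for every fixed $I$ with $|I|\leq n/2$.
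\end{definition}

\begin{obs}
If $G_0$ is an $(n/2,k)$-expander with probability $p>0$, then $\M$ is a $\frac{pk}{1+k}$-expander in the mean.
\end{obs}

This is a standard use of K\"onig's theorem (see also \cite{GN,OZ}). The edges leaving $I$ have a vertex cover $C$ of size $\nu(I)$, and $N(I\setminus C)\subseteq C$. In an $(n/2,k)$-expander this gives $\nu(I)\geq k(|I|-\nu(I))$.

One cannot replace $\nu(I)$ by $|N(I)|$ in the definition. If the snapshots are spanning stars with independent uniform centers, then $\tau=1$ and $\EE|N(I)|\geq|I|/2$. Yet only one node is informed per step until a center is repeated or equals the source, which typically takes $\Theta(\sqrt n)$ steps.

\begin{definition}[Weighting]
A \emph{weighting} assigns to each state $x$ symmetric non-negative weights $w_x(u,v)$, supported on the edges of $G(x)$, with $\sum_vw_x(u,v)\leq1$ for all $u$. Put $\bar w=\EE\,w_{X_0}$ and
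\[
\En(f)=\sum_{u<v}\bar w(u,v)(f(u)-f(v))^2\qquad(f\in\mathbb R^n).
\]
The \emph{gap} $\lambda$ of the weighting is the minimum of $\En(f)$ over unit vectors $f$ orthogonal to $\mathbf 1$.
\end{definition}

Given a weighting, let $W_x$ be the matrix with off-diagonal entries $w_x(u,v)/2$ and row sums $1$. It is symmetric and doubly stochastic, its eigenvalues lie in $[0,1]$, and
\begin{equation}\label{eq:form}
\EE\langle f,(\Id-W_{X_0})f\rangle=\En(f)/2 .
\end{equation}
We observe the chain every $\tau$ steps. Put $Z_j=X_{j\tau}$, $Q=P^\tau$ and
\[
U_0=\Id,\qquad U_j=W_{Z_{j-1}}\cdots W_{Z_0}.
\]
The matrix $U_j$ is doubly stochastic, and $U_j(v,u)>0$ implies $v\in F_{j\tau}(\{u\})$.

For a function $g$ from $\Omega$ to a Euclidean space we write $\bar g=\EE\,g(X_0)$ and $\|g\|^2=\EE|g(X_0)|^2$. The next lemma is our tool for handling the dependence between a linear process and the state of the chain.

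\begin{lemma}\label{lem:step}
Let $A_x$, $x\in\Omega$, be linear maps of a Euclidean space. Let $y_0$ be a fixed vector and $y_{j+1}=A_{Z_j}y_j$. Put $g_j(x)=\EE[y_j\mid Z_j=x]$ and $h_j(x)=A_xg_j(x)$. Then $\bar h_j=\EE\,y_{j+1}$ and
\[
\|g_{j+1}\|^2\leq\tfrac34|\bar h_j|^2+\tfrac14\|h_j\|^2=\|h_j\|^2-\tfrac34\|h_j-\bar h_j\|^2 .
\]
\end{lemma}

\begin{proof}
The vector $y_j$ is a function of $Z_0,\dots,Z_{j-1}$. By the Markov property, $\EE[y_{j+1}\mid Z_j,Z_{j+1}]=h_j(Z_j)$. Hence $\bar h_j=\EE\,y_{j+1}$ and $g_{j+1}=Q^*h_j$. In each coordinate, $Q^*$ preserves the mean and multiplies the variance by at most $1/4$.
\end{proof}

We also use the following form of the Arora--Rao--Vazirani theorem, which holds for all metrics of negative type.

\begin{theorem}[\cite{ARV}; see \cite{FHL}]\label{thm:arv}
There is an absolute constant $c_0\in(0,1]$ such that, for every $\ell_1$ pseudometric $d$ on $[n]$, some $f:[n]\to\mathbb R$ satisfies $|f(u)-f(v)|\leq d(u,v)$ for all $u,v$, and
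\[
\sum_{u<v}|f(u)-f(v)|\geq\frac{c_0}{\sqrt{\log n}}\sum_{u<v}d(u,v).
\]
\end{theorem}

We can now show that expansion in the mean yields good states, with only a constant loss in $\kappa$.

\begin{theorem}\label{thm:good}
There is an absolute constant $c>0$ with the following property. Let $\M$ be a $\kappa$-expander in the mean and let $0<\varepsilon<1$. For some $D=\OO(\tau\log\frac n{\kappa\varepsilon})$ depending only on $n,\tau,\kappa,\varepsilon$, with probability at least $1-\varepsilon$ the state $X_0$ satisfies
\[
\EE\left[\frac{|I|}{|F_D(I)|}\;\middle|\;X_0\right]\leq e^{-c\kappa}\qquad\text{for all $I$ with }1\leq|I|\leq n/2 .
\]
\end{theorem}

\begin{proof}
The matching that witnesses the expansion of $I$ depends on $I$. We first replace these matchings by a single weighting. Write $\bar w(I,I^c)=\sum_{u\in I,v\notin I}\bar w(u,v)$ and $\Phi=c_0\kappa/(8\sqrt{\log n})$.

\begin{claim}\label{cl:weights}
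Some weighting satisfies $\bar w(I,I^c)\geq\Phi\min\{|I|,|I^c|\}$ for all $I$.
\end{claim}

\noindent\emph{Proof of the claim.}
It suffices to obtain $n\,\bar w(I,I^c)/(|I||I^c|)\geq2\Phi$ for all $I\neq\emptyset,[n]$. The weightings form a compact convex set. By the minimax theorem, it is enough to find, for each probability distribution $\zeta$ on such sets $I$, a weighting with
\[
\sum_{u<v}\bar w(u,v)\,d(u,v)\geq2\Phi,\qquad\text{where}\quad d(u,v)=\sum_I\zeta(I)\frac{n}{|I||I^c|}\,|\mathbf 1_I(u)-\mathbf 1_I(v)| .
\]
Here $d$ is an $\ell_1$ pseudometric and $\sum_{u<v}d(u,v)=n$. Take $f$ from Theorem~\ref{thm:arv}, and call $|f(u)-f(v)|$ the length of the pair $uv$. In each graph $G(x)$ build a maximal matching greedily, scanning the edges from longest to shortest. Let $w_x$ be its indicator, and for a matched node $u$ let $r(u)$ be the length of its matching edge.

Let $S_\sigma=\{u:f(u)>\sigma\}$. Any edge leaving $S_\sigma$ has an endpoint $u$ that is matched by an edge at least as long, and then $|f(u)-\sigma|\leq r(u)$. So the matched nodes with $|f(u)-\sigma|\leq r(u)$ cover all edges leaving $S_\sigma$, and there are at least $\nu(S_\sigma)$ of them. Therefore, in $G(x)$,
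\[
\int_{\mathbb R}\nu(S_\sigma)\,d\sigma\leq\sum_{u\text{ matched}}2r(u)\leq4\sum_{u<v}w_x(u,v)\,d(u,v).
\]
Since $\nu(S)=\nu(S^c)$, every set $S$ has $\EE\,\nu(S)\geq\kappa|S||S^c|/n$. Taking expectations gives
\[
4\sum_{u<v}\bar w(u,v)\,d(u,v)\geq\frac\kappa n\int_{\mathbb R}|S_\sigma||S_\sigma^c|\,d\sigma=\frac\kappa n\sum_{u<v}|f(u)-f(v)|\geq8\Phi .
\]
This proves the claim.

\medskip
Fix this weighting. For a set $I$, let $\xi_j(I)=\EE\sum_{u\in I,v\notin I}U_j(v,u)$ be the expected mass that has left $I$ after $j$ averaging steps.

\begin{claim}\label{cl:escape}
If $1\leq|I|\leq n/2$ and $m\geq1$, then $\max_{1\leq j\leq m}\xi_j(I)\geq\min\{1,\Phi\sqrt m\}\,|I|/252$.
\end{claim}

\noindent\emph{Proof of the claim.}
Let $\xi$ be the maximum. We may assume $\xi\leq|I|/12$. Apply Lemma~\ref{lem:step} with $A_x=W_x$ and $y_0=\mathbf 1_I$, and put $a_j=\EE\,y_j\in[0,1]^n$. Mass is conserved, so for $j\leq m$
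\begin{equation}\label{eq:l1}
\sum_va_j(v)=|I|,\qquad\sum_v|a_j(v)-\mathbf 1_I(v)|=2\xi_j(I)\leq2\xi .
\end{equation}

We first find a time at which $a_j$ has small energy. Write $W$ for $W_{X_0}$, and evaluate $g_j,h_j$ at $X_0$ inside expectations. Since $1-z^2\geq z^2(1-z)$ on $[0,1]$,
\[
\|g_j\|^2-\|h_j\|^2=\EE\langle g_j,(\Id-W^2)g_j\rangle\geq\EE\langle h_j,(\Id-W)h_j\rangle .
\]
Now use \eqref{eq:form}, the identity $a_{j+1}=\bar h_j$, the inequalities $0\preceq\Id-W\preceq\Id$, and Lemma~\ref{lem:step}:
\begin{align*}
\tfrac12\En(a_{j+1})&\leq2\,\EE\langle h_j,(\Id-W)h_j\rangle+2\|h_j-\bar h_j\|^2\\
&\leq2\big(\|g_j\|^2-\|h_j\|^2\big)+\tfrac83\big(\|h_j\|^2-\|g_{j+1}\|^2\big)\leq\tfrac83\big(\|g_j\|^2-\|g_{j+1}\|^2\big).
\end{align*}
We have $\|g_0\|^2=|I|$ and $\|g_m\|\geq|a_m|$. Summing over $j$ and using \eqref{eq:l1},
\[
\sum_{j=1}^m\En(a_j)\leq\tfrac{16}3\big(|I|-|a_m|^2\big)=\tfrac{16}3\sum_va_m(v)(1-a_m(v))\leq11\xi .
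\]
So one of the vectors $a=a_j$, $1\leq j\leq m$, has $\En(a)\leq11\xi/m$.

Next we consider the level sets of $a$. Let $B=\{v:|a(v)-\mathbf 1_I(v)|\geq1/3\}$. By \eqref{eq:l1}, $|B|\leq6\xi\leq|I|/2$. For $\sigma\in[1/3,2/3]$, the set $\{v:a(v)>\sigma\}$ agrees with $I$ outside $B$. Hence both this set and its complement have at least $|I|/2$ nodes. Let $\hat a$ be $a$ truncated to the interval $[1/3,2/3]$. Integrating Claim~\ref{cl:weights} over $\sigma$ gives
\[
\frac{\Phi|I|}6\leq\sum_{u<v}\bar w(u,v)\,|\hat a(u)-\hat a(v)| .
\]
The pairs that meet $B$ have total weight at most $|B|$, so by Cauchy--Schwarz they contribute at most $\sqrt{|B|\,\En(a)}$. For any other pair, $|\hat a(u)-\hat a(v)|$ is $0$ or $1/3$, and hence at most $3(a(u)-a(v))^2$. Thus
\[
\frac{\Phi|I|}6\leq\frac{\sqrt{66}\,\xi}{\sqrt m}+\frac{33\,\xi}m\leq\frac{42\,\xi}{\sqrt m},
\]
which proves the claim.

\medskip
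Take $m=\lceil\log n\rceil$ and $\delta=c_0\kappa/4032$. By Claim~\ref{cl:escape}, every $I$ with $1\leq|I|\leq n/2$ has an index $j\leq m$ with $\xi_j(I)\geq2\delta|I|$. It remains to pass from the stationary average to a given initial state. Let $\ell$ be the least positive integer with $4^\ell\geq mn^4/(\delta^2\varepsilon)$, and put
\[
U'_j=W_{Z_{\ell+j-1}}\cdots W_{Z_\ell},\qquad D=(\ell+m)\tau=\OO\Big(\tau\log\frac n{\kappa\varepsilon}\Big).
\]

\begin{claim}\label{cl:lag}
With probability at least $1-\varepsilon$, the state $X_0$ satisfies
\[
\big|\,\EE[U'_j(v,u)\mid X_0]-\EE\,U_j(v,u)\,\big|\leq\delta/n\qquad\text{for all }u,v\in[n]\text{ and }1\leq j\leq m.
\]
\end{claim}

\noindent\emph{Proof of the claim.}
Let $b(x)=\EE[U_j(v,u)\mid Z_0=x]\in[0,1]$. The difference in the claim is $(Q^\ell b-\bar b)(X_0)$, and $\|Q^\ell b-\bar b\|\leq2^{-\ell}$. By Chebyshev's inequality, each of the $mn^2$ conditions fails with probability at most $4^{-\ell}n^2/\delta^2$. The claim follows.

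\medskip
Let $x$ be a state as in Claim~\ref{cl:lag}. Given $I$, choose $j$ with $\xi_j(I)\geq2\delta|I|$ and put $\mu=\sum_{u\in I,v\notin I}U'_j(v,u)$. This sum has at most $n|I|$ terms, so $\EE[\mu\mid X_0=x]\geq\delta|I|$. The columns of $U'_j$ sum to $1$, so $\mu\leq|I|$. Its rows also sum to $1$, and only nodes $v\in F_D(I)$ contribute, so $\mu\leq|F_D(I)|-|I|$. Therefore
\[
\frac{|I|}{|F_D(I)|}\leq\frac1{1+\mu/|I|}\leq1-\frac\mu{2|I|}.
\]
The conditional expectation of the right-hand side is at most $1-\delta/2\leq e^{-\delta/2}$.
\end{proof}

The general theorem now bounds the flooding time.

\begin{theorem}\label{thm:mean}
If a stationary MEG with relaxation time $\tau$ is a $\kappa$-expander in the mean, then w.h.p.\ its flooding time is
\[
\OO\left(\frac{\tau\log n\,\log(n/\kappa)}\kappa\right).
\]
\end{theorem}

\begin{proof}
Let $\theta=c\kappa$, and let $k$ be the constant function $e^\theta-1$. Then the exponent in Definition~\ref{def:good} is $1$, and $L\leq(\log n)/\theta$. Take $t=\lceil\log(4n^3)/\theta\rceil$ and $\varepsilon=1/(4nt)$. The reversal $\M^*$ has the same $\kappa$ and $\tau$ as $\M$. So Theorem~\ref{thm:good} gives the hypothesis of Theorem~\ref{thm:general} with $D=\OO(\tau\log(n/\kappa))$, and $\PP(T>2Dt)\leq\frac1{2n}+\frac1{2n}$.
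\end{proof}

When a weighting with a large gap is available, the delay $\ell$ is unnecessary and we save a logarithm.

\begin{theorem}\label{thm:spectral}
If a stationary MEG with relaxation time $\tau$ has a weighting with gap $\lambda>0$, then for every integer $t\geq1$,
\[
\PP(T>\tau t)\leq n^3e^{-3\lambda t/16}.
\]
In particular, w.h.p.\ $T=\OO(\tau\log n/\lambda)$.
\end{theorem}

\begin{proof}
We use the Frobenius inner product on matrices. Let $\mathcal V$ be the space of $n\times n$ matrices whose columns are orthogonal to $\mathbf 1$. Since $W_x^2\preceq W_x$, equation \eqref{eq:form} applied to each column gives
\begin{equation}\label{eq:contract}
\EE\,|W_{X_0}B|^2\leq(1-\lambda/2)|B|^2\qquad(B\in\mathcal V).
\end{equation}
Let $J$ have all entries $1/n$, and let $Y_j=U_j-J\in\mathcal V$. Then $Y_{j+1}=W_{Z_j}Y_j$. If $T>\tau t$, some entry of $U_t$ is zero, so $|Y_t|^2\geq1/n^2$. Hence
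\[
\PP(T>\tau t)\leq n^2\,\EE|Y_t|^2 .
\]

Apply Lemma~\ref{lem:step} in $\mathcal V$, with $y_j=Y_jY_j^{\mathsf T}$ and $A_xB=W_xBW_x$. The maps $A_x$ are self-adjoint and satisfy $|A_xB|\leq|W_xB|\leq|B|$. So $\|h_j\|\leq\|g_j\|$, and by Cauchy--Schwarz and \eqref{eq:contract},
\[
|\bar h_j|^2=\EE\big\langle A_{X_0}\bar h_j,\,g_j(X_0)\big\rangle\leq\sqrt{1-\lambda/2}\;|\bar h_j|\,\|g_j\| .
\]
Thus $|\bar h_j|^2\leq(1-\lambda/2)\|g_j\|^2$, and the lemma yields $\|g_{j+1}\|^2\leq(1-3\lambda/8)\|g_j\|^2$. Since $\|g_0\|^2=n-1$,
\[
\EE|Y_t|^2=\EE\operatorname{tr}g_t(X_0)\leq\sqrt n\,\|g_t\|\leq ne^{-3\lambda t/16}. \qedhere
\]
\end{proof}

We turn to a lower bound.

\begin{theorem}\label{thm:lower}
For every large even $n$, every integer $\tau_0\geq1$ and every $p\in(0,1]$, there is a stationary MEG with $\tau\leq\tau_0$ that is a $p/2$-expander in the mean, has a weighting with gap at least $p$, and w.h.p.\ has flooding time $\Omega(\tau_0\log n/p)$.
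\end{theorem}

\begin{proof}
Let $\pi$ be the law of a graph that is a uniform perfect matching with probability $p$ and is empty otherwise. At each step the chain resamples the graph from $\pi$ with probability $1/\tau_0$, and otherwise keeps it. Then $\rho(t)=(1-1/\tau_0)^t$, so $\tau\leq\tau_0$. Each edge has probability $p/(n-1)$. Hence $\EE\,\nu(I)=p|I||I^c|/(n-1)\geq p|I|/2$ for $|I|\leq n/2$, and unit weights have gap $pn/(n-1)$.

A matching at most doubles the informed set, however long it stays. So flooding needs at least $\log_2n$ non-empty samples. Their number in the first $t$ steps is dominated by $1+\mathrm{Bin}(t,p/\tau_0)$. For $t=\lfloor\tau_0\log n/(20p)\rfloor$, the inequality $\PP(\mathrm{Bin}(t,q)\geq z)\leq(etq/z)^z$ shows that this number is w.h.p.\ less than $\log_2n$.
\end{proof}

\begin{cor}
For $\lambda\leq1$ the bound of Theorem~\ref{thm:spectral} is optimal up to a constant factor. For $n^{-\OO(1)}\leq\kappa\leq1/2$ the bound of Theorem~\ref{thm:mean} is optimal up to a factor $\OO(\log n)$.
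\end{cor}

\section{Markovian evolving graphs with weakly dependent edges}\label{sec:weak}

Let $G$ be a random graph on $[n]$ and let $p_{uv}=\PP(uv\in G)$. We call $G$ \emph{$\beta$-independent at each node} if, for all distinct $u,v,v'$,
\[
\PP(uv\in G\text{ and }uv'\in G)\leq\beta\,p_{uv}\,p_{uv'} .
\]
This property yields a weighting.

\begin{lemma}\label{lem:pairs}
Let $G$ be $\beta$-independent at each node. Let $q$ be symmetric, with $0\leq q(u,v)\leq p_{uv}$ and $\sum_vq(u,v)\leq\Delta$ for all $u$. Then $G$ has a weighting with $\bar w\geq q/(2+2\beta\Delta)$. In particular, if $p_{uv}\geq\alpha>0$ for all pairs, it has a weighting with gap at least
\[
\lambda_0=\frac12\left(\frac1{n\alpha}+\beta\right)^{-1}.
\]
\end{lemma}

\begin{proof}
Put $a(u,v)=q(u,v)/p_{uv}\leq1$ on the edges of $G$, and $a(u,v)=0$ elsewhere. Let $d(u)=\sum_va(u,v)$. Define $w(u,v)=a(u,v)/(d(u)+d(v))$ when $a(u,v)>0$, and $w(u,v)=0$ otherwise. This is a weighting. If $q(u,v)>0$, then
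\[
\EE[d(u)\mid uv\in G]\leq1+\sum_{v'\neq u,v}\beta\,q(u,v')\leq1+\beta\Delta,
\]
and the same holds for $d(v)$. By Jensen's inequality,
\[
\bar w(u,v)=q(u,v)\,\EE\left[\frac1{d(u)+d(v)}\;\middle|\;uv\in G\right]\geq\frac{q(u,v)}{2+2\beta\Delta}.
\]
For the last statement take $q=\alpha$ and $\Delta=n\alpha$, and use that $\sum_{u<v}(f(u)-f(v))^2=n|f|^2$ for $f$ orthogonal to $\mathbf 1$.
\end{proof}

In \cite{CST}, a random sequence of graphs, not necessarily Markovian, is called \emph{$(M,\alpha,\beta)$-stationary} if the following holds for each $i\geq1$, conditionally on the snapshots up to time $(i-1)M$. In $G_{iM}$, every edge has probability at least $\alpha$. Moreover, for all distinct $v,v'$ and every set $A$ avoiding them, the probability that both have a neighbor in $A$ is at most $\beta$ times the product of the two separate probabilities. The case $A=\{u\}$ is $\beta$-independence at each node.

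\begin{theorem}\label{thm:cst}
\emph{(i)} Let a stationary MEG have relaxation time $\tau$, and let $G_0$ be $\beta$-independent at each node, with all edge probabilities at least $\alpha>0$. Then w.h.p.
\[
T=\OO\left(\tau\left(\frac1{n\alpha}+\beta\right)\log n\right).
\]
\emph{(ii)} For every $(M,\alpha,\beta)$-stationary sequence, the same bound holds with $M$ in place of $\tau$.
\end{theorem}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:pairs} and Theorem~\ref{thm:spectral}.

For (ii), apply Lemma~\ref{lem:pairs} to the conditional law of $G_{iM}$, and let $W_i$ be the resulting matrix. Put $Y_i=W_i\cdots W_1-J$ and $Y_0=\Id-J$. The matrix $Y_{i-1}$ is determined by the snapshots up to time $(i-1)M$. So the conditional form of \eqref{eq:contract} gives $\EE|Y_i|^2\leq(1-\lambda_0/2)\,\EE|Y_{i-1}|^2$. If $T>iM+1$ then $|Y_i|^2\geq1/n^2$, as before. Hence $\PP(T>iM+1)\leq n^3e^{-\lambda_0i/2}$.
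\end{proof}

The relaxation time is well suited to networks made of independent parts. For a product of independent chains, $\rho(t)$ is the maximum of the values for the factors \cite{Wit}. Indeed, the mean-zero functions split into invariant orthogonal summands, each a tensor product of mean-zero spaces of some of the factors.

In a \emph{node-MEG} \cite{CST}, the nodes run independent copies of an ergodic chain, and two nodes are adjacent when their states satisfy a fixed symmetric relation. In the stationary graph, let $\alpha>0$ be the probability of an edge and $\beta\alpha^2$ the probability of two given incident edges. Then $\beta\geq1$ by Cauchy--Schwarz.

\begin{cor}
A stationary node-MEG has w.h.p.\ flooding time $\OO(\tau(\frac1{n\alpha}+\beta)\log n)$, where $\tau$ is the relaxation time of one node. From an arbitrary initial state, the same bound holds with the mixing time $\tmix$ of one node in place of $\tau$.
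\end{cor}

\begin{proof}
The first statement is Theorem~\ref{thm:cst}(i). After $\OO(\tmix\log n)$ steps the joint state is within total variation distance $1/n^2$ of stationarity. Since $\tau\leq4\tmix$ and Theorem~\ref{thm:spectral} has an exponential tail, the second statement follows.
\end{proof}

The previous bound was $\OO(\tmix(\frac1{n\alpha}+\beta)^2\log^3n)$ \cite[Theorem 3]{CST}. Consider, for example, the random waypoint model on a square of area $n$, with speed $v$ and transmission radius $R$. The estimates of $\tmix$, $\alpha$ and $\beta$ in \cite{CST} now give $\OO(\frac{\sqrt n}v(1+R^{-2})\log n)$ in place of $\OO(\frac{\sqrt n}v(1+R^{-2})^2\log^3n)$.

Lemma~\ref{lem:pairs} with $\beta=1$ and $q(u,v)=p_{uv}$, together with Theorem~\ref{thm:spectral}, also covers non-homogeneous edge-MEGs, in which many pairs may have probability zero.

\begin{cor}
Let the edges be driven by independent, possibly different, stationary chains with relaxation times at most $\tau$. Let $\Delta$ be the largest expected degree, and let $\lambda_2>0$ be the second smallest eigenvalue of the expected Laplacian. Then w.h.p.\ $T=\OO(\tau(1+\Delta)\log n/\lambda_2)$.
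\end{cor}

Finally, no factor in Theorem~\ref{thm:cst}(i) can be improved.

\begin{theorem}
For every large even $n$, every integer $\tau_0\geq1$, every $\beta\geq2$ and every $0<\alpha\leq1/\beta^2$, some MEG with $\tau\leq\tau_0$ satisfies the hypotheses of Theorem~\ref{thm:cst}(i) and w.h.p.\ has flooding time
\[
\Omega\left(\tau_0\left(\frac1{n\alpha}+\beta\right)\log n\right).
\]
\end{theorem}

\begin{proof}
If $\beta<1/(n\alpha)$, use the MEG of Theorem~\ref{thm:lower} with $p=n\alpha$. Its edges have probability at least $\alpha$, and two incident edges never occur together.

Otherwise, let each node be awake with probability $1/\beta$, and let it resample its status with probability $1/\tau_0$ at each step, independently of the other nodes. The awake nodes form a clique and the others are isolated. Then $\tau\leq\tau_0$, each edge has probability $\beta^{-2}\geq\alpha$, and two incident edges have probability $\beta^{-3}=\beta\cdot(\beta^{-2})^2$. A given node sleeps during the first $t=\lfloor\beta\tau_0(\log n)/4\rfloor$ steps with probability at least
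\[
\left(1-\frac1\beta\right)\left(1-\frac1{\beta\tau_0}\right)^t\geq\frac12\,e^{-2t/(\beta\tau_0)}\geq\frac1{2\sqrt n}.
\]
These events are independent, so w.h.p.\ one of them occurs, and then $T>t$.
\end{proof}

\section{Conclusions}\label{sec:concl}

The snapshots of a stationary MEG need not be expanders, or even connected, for flooding to be fast. It suffices that each cut is crossed by a large matching on average. The dependence between snapshots is then paid for by the relaxation time rather than the mixing time.

Three questions remain open. The first is whether the bound of Theorem~\ref{thm:mean} can be lowered to $\OO(\tau\log n/\kappa)$. The second is whether a similar bound holds under the weaker assumption $\EE\min\{|N(I)|,|I|\}\geq\kappa|I|$; our proof needs matchings in order to construct a weighting. The third concerns slowly moving agents, for which $\tau$ is large and the geometric arguments of \cite{CPS,GS} give better bounds than Section~\ref{sec:mean}. Theorem~\ref{thm:general} makes no assumption on $\tau$, and it would be useful to derive its hypothesis from a local form of relaxation.

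\begin{thebibliography}{99}

\bibitem{AKS} M.~Ajtai, J.~Koml\'os, and E.~Szemer\'edi. Deterministic simulation in LOGSPACE. In \emph{Proc. STOC}, 1987.

\bibitem{ARV} S.~Arora, S.~Rao, and U.~Vazirani. Expander flows, geometric embeddings and graph partitioning. \emph{J. ACM}, 56(2), 2009.

\bibitem{AKL} C.~Avin, M.~Kouck\'y, and Z.~Lotker. How to explore a fast-changing world. In \emph{Proc. ICALP}, 2008.

\bibitem{Bon} V.~Bonasorte. Rumors on evolving graphs through stationary times. arXiv:2506.04386, 2025.

\bibitem{BGPS} S.~Boyd, A.~Ghosh, B.~Prabhakar, and D.~Shah. Randomized gossip algorithms. \emph{IEEE Trans. Inform. Theory}, 52(6), 2006.

\bibitem{CMPS} A.~Clementi, A.~Monti, F.~Pasquale, and R.~Silvestri. Information spreading in stationary Markovian evolving graphs. arXiv:1103.0741, 2011.

\bibitem{CPS} A.~Clementi, F.~Pasquale, and R.~Silvestri. MANETS: High mobility can make up for low transmission power. In \emph{Proc. ICALP}, 2009. arXiv:0903.0520.

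\bibitem{CST} A.~Clementi, R.~Silvestri, and L.~Trevisan. Information spreading in dynamic graphs. \emph{Distributed Computing}, 28(1), 2015. Numbering as in arXiv:1111.0583.

\bibitem{FHL} U.~Feige, M.~Hajiaghayi, and J.~R. Lee. Improved approximation algorithms for minimum weight vertex separators. \emph{SIAM J. Comput.}, 38(2), 2008.

\bibitem{GN} M.~Ghaffari and C.~Newport. How to discreetly spread a rumor in a crowd. In \emph{Proc. DISC}, 2016.

\bibitem{GS} P.~Gracar and A.~Stauffer. Percolation of Lipschitz surface and tight bounds on the spread of information among mobile agents. arXiv:1806.01140, 2018.

\bibitem{HS} J.~Hermon and P.~Sousi. A comparison principle for random walk on dynamical percolation. \emph{Ann. Probab.}, 48(6), 2020.

\bibitem{KL} T.~C. Kwok and L.~C. Lau. Lower bounds on expansions of graph powers. In \emph{Proc. APPROX/RANDOM}, 2014.

\bibitem{LP} D.~A. Levin and Y.~Peres. \emph{Markov Chains and Mixing Times}. AMS, second edition, 2017.

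\bibitem{OZ} S.~Olesker-Taylor and L.~Zanetti. Geometric bounds on the fastest mixing Markov chain. arXiv:2111.05816, 2021.

\bibitem{ADL} T.~Rocha Avila, H.~Dell, and J.~Lapinskas. Temporal conductance and bounds on the voter model for dynamic networks. arXiv:2606.13374, 2026.

\bibitem{RV} E.~Rozenman and S.~Vadhan. Derandomized squaring of graphs. In \emph{Proc. APPROX/RANDOM}, 2005.

\bibitem{TKM} R.~Talak, S.~Karaman, and E.~Modiano. Capacity and delay scaling for broadcast transmission in highly mobile wireless networks. In \emph{Proc. MobiHoc}, 2017. arXiv:1701.04130.

\bibitem{Wit} H.~S. Witsenhausen. On sequences of pairs of dependent random variables. \emph{SIAM J. Appl. Math.}, 28(1), 1975.

\end{thebibliography}

\end{document}
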